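\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\TV}{\mathrm{TV}}

\title{Uniform-in-time propagation of chaos at the optimal rate\\ for singular $L^k$ interaction kernels}
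\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles in $\R^d$, confined by a contractive Lipschitz force and interacting through a singular kernel with no particular structure. The kernel belongs to a Kato-type class which contains $L^k$ for all $k>d$ and, if $d\ge2$, the Lorentz space $L^{d,1}$. From any initial law with two moments, we bound the renormalised $2$-Wasserstein distance to the tensorised mean-field solution, uniformly in time, by $CN^{-1/2}$ plus an exponentially decaying multiple of its initial value. This bound holds if and only if the limit equation is exponentially ergodic, hence for all small kernels and for some arbitrarily large ones. For moderate interaction at range $N^{-\alpha}$, $\alpha\le\frac12$, the rate is $N^{-\alpha}$. The rate $N^{-1/2}$ is optimal, and for $d\ge2$ no such bound is uniform over a ball of $L^{d,q}$ with $q>1$, in particular over a ball of $L^d$. The proof rests on estimates for the $N$-particle semigroup obtained by decoupling one or two particles in Duhamel's formula.
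\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 60K35, 35Q84, 82C22

\section{Introduction}

A large system of weakly interacting diffusions should behave like a family of independent particles, each moving in the field created by their common law. One wants to know the size of the error in this approximation, and whether it stays small for all times. We answer both questions for interaction kernels on which only integrability is assumed.

The limit is described by the nonlinear Fokker--Planck equation
\begin{equation}\label{pde}
\partial_tu_t=\Delta u_t+\nabla\cdot\big(u_t(F+K*u_t)\big),
\end{equation}
or equivalently by the McKean--Vlasov equation
\begin{equation}\label{mkv}
\dd X_t=-F(X_t)\dd t-K*u_t(X_t)\dd t+\sqrt2\dd W_t,\qquad u_t=\cL(X_t).
\end{equation}
We study two particle approximations, driven by independent Brownian motions $W^1,\dots,W^N$:
\begin{itemize}
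\item the classical system
\begin{equation}\label{cl}
\dd Y^i_t=-F(Y^i_t)\dd t-\frac1N\sum_{j\ne i}K(Y^i_t-Y^j_t)\dd t+\sqrt2\dd W^i_t;
\end{equation}
\item the moderately interacting system, with a mollifier $V^N=N^{d\alpha}V(N^\alpha\cdot)$,
\begin{equation}\label{mod}
\dd Y^i_t=-F(Y^i_t)\dd t-\frac1N\sum_{j=1}^NK*V^N(Y^i_t-Y^j_t)\dd t+\sqrt2\dd W^i_t.
\end{equation}
\end{itemize}
Let $F$ be Lipschitz and contractive, and let $\cD_N(t)$ be the renormalised $2$-Wasserstein distance between the law of $Y_t=(Y^1_t,\dots,Y^N_t)$ and $u_t^{\otimes N}$. Cazacu, Richard and Toma\v sevi\'c \cite{CRT} proved that
\begin{equation}\label{poc}
\cD_N(t)\le C\big(e^{-ct}\cD_N(0)+r_N\big),\qquad t\ge0,
\end{equation}
when $\|K\|_{L^k}$ is small for some $k>d$, under moment assumptions. For \eqref{mod} their rate is $r_N=N^{-\min(\alpha,\frac12-\frac{d\alpha}2-\eps)}$, at best $N^{-\frac1{d+2}+\eps}$. For \eqref{cl} they need $k>d\vee2$, and the rate contains the further term $\|K-K*V^N\|_{L^k}$. This term can decay arbitrarily slowly, and need not decay when $k=\infty$.

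We obtain the following improvements.
\begin{enumerate}[label=(\alph*)]
\item \emph{The rate.} Estimate \eqref{poc} holds with $r_N=N^{-1/2}$ for \eqref{cl}, which is optimal, and with $r_N=N^{-\alpha}$, $0<\alpha\le\frac12$, for \eqref{mod}. Only second moments are needed.
\item \emph{The range of kernels.} All $k\in(d,\infty]$ are allowed, including $1<k\le2$ when $d=1$. For $d\ge2$ we reach the endpoint space $L^{d,1}$, and we show that it cannot be replaced by $L^{d,q}$ with $q>1$.
\item \emph{The size of the kernel.} Smallness is replaced by exponential ergodicity of \eqref{pde}, which is necessary and sufficient for \eqref{poc}.
\end{enumerate}
For $d\ge2$ we also remove the loss $\eps$ and the term $\|K-K*V^N\|_{L^k}$ from the bound of \cite{CRT} on the mollified empirical measure.

We now place these results in the literature. On bounded time intervals, rates for moderately interacting particles with singular kernels are given in \cite{ORT}, and convergence of the classical system with $L^k$ kernels is proved in \cite{T23,HRZ}. The closest finite-time result is due to Hao, Zhang and Zhao \cite{HZZ}. For exchangeable data, with $|K|$ and $|K|^2$ in Kato classes, they bound the $N$-particle relative entropy by $C_t$ times one plus its initial value. This is the entropic counterpart of the rate $N^{-1/2}$. It requires finite initial entropy and local square integrability of $K$, and it is not uniform in time. On the torus, Han \cite{Han} and Wang \cite{Wang} obtained sharp local rates for singular kernels under conditions on $\nabla\cdot K$.

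Uniformly in time, sharp rates are known for Lipschitz or bounded kernels under smallness or convexity conditions \cite{DEGZ,LL,MRW}. Apart from \cite{CRT}, the results for singular kernels that we know of use a special structure, such as vortex or Riesz interactions \cite{GBM,RS,MRW}. The principle that stability of the limit can replace smallness appears, for regular models, in \cite{MM,DT}.

Finally, the limit equation with $L^k$ kernels was studied by Huang, Ren and Wang \cite{HRW}, and its ergodicity for small kernels is due to Huang and Wang \cite{HW}.

\paragraph{Organisation of the paper.} Section~\ref{s:main} states the results. Section~\ref{s:pde} treats the limit equation and Section~\ref{s:cav} the $N$-particle semigroup. Section~\ref{s:fin} compares the two on bounded time intervals. The theorems are proved in Section~\ref{s:long}, the corollary in Section~\ref{s:dens}, and the statements on large kernels and on optimality in Section~\ref{s:ex}. The appendices contain the well-posedness of \eqref{cl} and a contraction lemma.

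\section{Main results}\label{s:main}

\subsection{Notations and definitions}

\begin{itemize}
\item $\cP$ is the set of probability measures on $\R^d$, and $\cP_2$ the subset with finite second moment. $\W_p$ is the $p$-Wasserstein distance, and $\|w\|_\TV=\sup_{|f|\le1}\langle w,f\rangle$.
\item For $x,y\in(\R^d)^N$, set $d^N(x,y)=(\frac1N\sum_i|x_i-y_i|^2)^{1/2}$ and $m_x=\frac1N\sum_i\delta_{x_i}$. Thus $\W_2(m_x,m_y)\le d^N(x,y)$.
\item $\W_2^N$ is the $2$-Wasserstein distance for $d^N$, and $\cD_N(t)=\W_2^N(\cL(Y_t),u_t^{\otimes N})$.
\item $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The function $V$ is a smooth compactly supported probability density, $V_\eps=\eps^{-d}V(\cdot/\eps)$ and $K_\eps=K*V_\eps$.
\item $k^*$ is the conjugate exponent of $k$, and $\star$ is convolution in time: $f\star g(t)=\int_0^tf(s)g(t-s)\dd s$.
\end{itemize}

\subsection{Uniform-in-time propagation of chaos}

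\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item $F$ is $L$-Lipschitz and $\langle F(x)-F(y),x-y\rangle\ge\lambda|x-y|^2$ for some $\lambda>0$.
\item $K:\R^d\to\R^d$ is Borel and $\|K\|_\cK:=\int_0^1t^{-1/2}\,\|g_t*|K|\|_\infty\dd t<\infty$.
\end{enumerate}
\end{assumption}

H\"older's inequality gives $\|g_t*|K|\|_\infty\le Ct^{-d/2k}\|K\|_{L^k}$, so $\|K\|_\cK\le C\|K\|_{L^k}$ for $k\in(d,\infty]$. If $d\ge2$, the Hardy--Littlewood rearrangement inequality and the identity $\int_0^\infty t^{-1/2}g_t(x)\dd t=c_d|x|^{1-d}$ give $\|K\|_\cK\le C\|K\|_{L^{d,1}}$. Assumption~\ref{ass} is in force throughout.

A solution of \eqref{mkv} is a weak solution such that $t\mapsto\||K|*u_t\|_\infty$ belongs to $L^2(0,T)$ for all $T$. This class contains the one used in \cite{CRT}. For every $u_0\in\cP$ there is a unique solution and it is strong (Proposition~\ref{p:pde}). We write $u_t=S_tu_0$. System \eqref{cl} has a weak solution, unique in law (Lemma~\ref{l:wp}).

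We say that \eqref{pde} is \emph{exponentially ergodic} if there are $u_\infty\in\cP_2$ and $C_0,c_0>0$ such that
\begin{equation}\label{erg}
\W_2(S_t\mu,u_\infty)\le C_0e^{-c_0t}\,\W_2(\mu,u_\infty)\qquad\text{for all }\mu\in\cP_2,\ t\ge0.\tag{E}
\end{equation}

In the next three statements, $Y$ solves either \eqref{cl}, and then $r_N=N^{-1/2}$, or \eqref{mod} with $0<\alpha\le\frac12$, and then $r_N=N^{-\alpha}$. The law of $Y_0$ is any law with finite second moment, and $u_0\in\cP_2$. No constant depends on $N$ or on the law of $Y_0$.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item For every $T>0$, $\sup_{t\le T}\cD_N(t)\le C_T(\cD_N(0)+r_N)$, where $C_T$ does not depend on $u_0$.
\item If \eqref{erg} holds, then there are $C,c>0$ such that
\[
\cD_N(t)\le C\big(e^{-ct}\cD_N(0)+r_N\big)\qquad\text{for all }t\ge0,\ N\ge1.
\]
The constant $c$ does not depend on $u_0$, and $C$ depends on $u_0$ only through a bound on its second moment.
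\item Conversely, suppose that for each $u_0\in\cP_2$ such an estimate holds for all initial laws, with some $C,c>0$ and some sequence tending to $0$ in place of $r_N$. Then \eqref{erg} holds.
\end{enumerate}
\end{theorem}

For small kernels the constants are universal, and more can be said.

\begin{theorem}\label{t:small}
There are $M,C,c>0$, depending only on $d,\lambda,L,V$, such that the following holds whenever $\|K\|_\cK\le M$.
\begin{enumerate}
\item Condition \eqref{erg} is satisfied.
\item Let $X=(X^1,\dots,X^N)$ be independent solutions of \eqref{mkv} with initial law $u_0$, driven by the $W^i$, with $X_0$ and $Y_0$ coupled arbitrarily. Then for all $t\ge0$,
\[
\|d^N(Y_t,X_t)\|_{L^2(\PP)}\le C\big(e^{-ct}\|d^N(Y_0,X_0)\|_{L^2(\PP)}+r_N\big).
\]
For \eqref{cl}, this holds for some weak solution driven by the $W^i$, hence for the strong solution whenever pathwise uniqueness holds.
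\item If $Y$ solves \eqref{cl} and $\cL(Y_0)=u_0^{\otimes N}$, then for $n\le N$,
\[
\sup_{t\ge0}\|\cL(Y^1_t,\dots,Y^n_t)-u_t^{\otimes n}\|_\TV\le Cn^2/N.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:dens}
Let $d\ge2$, $K\in L^k$ with $k\in(d,\infty]$, and $0<\alpha\le\frac12$. Assume \eqref{erg}, and that $u_0$ has a finite moment of some order $q>d(1-\frac2k)$. Then for both systems and all $t>0$,
\[
\big\|\|V^N*m_{Y_t}-u_t\|_{L^{k^*}}\big\|_{L^2(\PP)}\le C(1\wedge t)^{-\frac12-\frac d{2k}}\Big(e^{-ct}\cD_N(0)+N^{-\min(\alpha,\frac12-\frac{d\alpha}2)}\Big).
\]
\end{corollary}

Condition \eqref{erg} is not a smallness condition in disguise.

\begin{proposition}\label{p:large}
Condition \eqref{erg} holds, whatever the size of $K$, in the following two cases.
\begin{enumerate}
\item $F=\nabla U$ and $K=\nabla\Gamma$, where $\Gamma$ is bounded, even and positive definite.
\item $F(x)=x$ and $K(x)=\phi(|x|)\mathsf Rx$, where $\mathsf R$ is an antisymmetric matrix.
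\end{enumerate}
\end{proposition}

The rate and the range of kernels are both optimal, in the following sense.

\begin{proposition}\label{p:opt}
Consider \eqref{cl} with $F(x)=x$ and $u_0=\delta_0$.
\begin{enumerate}
\item Let $K$ be odd, with $x\cdot K(x)\ge0$ not almost everywhere zero, and let $Y_0=0$. For each $t>0$ there is $c_t>0$ such that $\cD_N(t)\ge c_tN^{-1/2}$ for all $N$.
\item Let $d\ge2$ and $q>1$. There are smooth kernels $K^{(n)}$, supported in $B(0,2)$, with $\|K^{(n)}\|_{L^{d,q}}\to0$ and the following property. If $\cD_N(1)\le C_n\cD_N(0)+o(1)$ as $N\to\infty$, for the kernel $K^{(n)}$ and all deterministic initial configurations, then $C_n\to\infty$.
\end{enumerate}
\end{proposition}

Since $L^d=L^{d,d}$, neither Theorem~\ref{t:small} nor the theorems of \cite{CRT}, whose constants are uniform over a small ball of kernels, extend to $k\le d$ when $d\ge2$.

\begin{example}
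Let $s\in(0,1)$, let $\chi$ be a smooth cutoff, and let $K(x)=\beta\chi(x)x|x|^{-1-s}$ with $|\beta|$ small. The rate for \eqref{cl} is $N^{-1/2}$, against $N^{-\frac{1-s}{d+2-2s}+\eps}$ in \cite{CRT}. For $K=\beta\nabla e^{-|x|^{1-s}}$ and $F=\nabla U$, the rate $N^{-1/2}$ holds for every $\beta>0$. For $d\ge2$, singularities of size $|x|^{-1}|\log|x||^{-\gamma}$ with $\gamma>1$ are also allowed.
\end{example}

\begin{remark}
Some cases are not settled here. We do not treat $d=k=1$, and Corollary~\ref{c:dens} excludes $d=1$. Proposition~\ref{p:opt}(ii) does not rule out a result for $K\in L^d$ with regular $u_0$. We do not claim that the dependence on $n$ in Theorem~\ref{t:small}(iii) is optimal.
\end{remark}

\subsection{Scheme of the proof}

The main step is a gradient bound for the $N$-particle semigroup which is uniform in $N$. To estimate a derivative in $x_i$, we switch off the interactions involving particle $i$ and restore them by Duhamel's formula. This produces $O(N)$ terms of weight $1/N$. In each of them the singularity is averaged by a free particle, so the estimate closes. Decoupling two particles controls mixed differences in the same way. These give a weak error of order $1/N$. Applied to the square of the time integral of the force fluctuation, this yields a strong error of order $N^{-1/2}$ from every deterministic configuration. Square integrability of $K$ is never used.

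We then restart the comparison at regular times, from the current empirical measure. What remains to be contracted involves only the limit equation.

Decoupling a few particles is the idea of the partial Girsanov transforms in \cite{JTT,T23,CRT}; here it is used without any change of measure. Sums of oscillations are classical norms for spin systems \cite{Lig}, and mixed derivatives measure the distance to independence in \cite{JL}. The iteration of a finite-time contraction follows \cite{HW,CRT}.

\section{Regularity and stability of the nonlinear Fokker--Planck equation}\label{s:pde}

\subsection{Preliminary results on decoupled semigroups}

Fix a nonincreasing function $h:(0,\infty)\to(0,\infty)$, constant on $[1,\infty)$, such that
\[
\|g_t*|K|\|_\infty\le h(t),\qquad h(t/2)\le2^{d/2}h(t),\qquad\int_0^1t^{-1/2}h(t)\dd t<\infty.
\]
Since $g_{t/2}\le2^{d/2}g_t$, one possible choice is
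\begin{equation}\label{gauge}
h(t)=\|g_{t\wedge1}*|K|\|_\infty+M,\qquad M>0.
\end{equation}
If $K\in L^k$ with $k>d$, another is a multiple of $(t\wedge1)^{-d/2k}$. Set
\[
\sigma(t)=(t\wedge1)^{-1/2}e^{-\lambda t},\qquad\omega=\sigma h,\qquad\kappa=\int_0^\infty\omega(t)\dd t.
\]
In Sections~\ref{s:pde}--\ref{s:fin}, unless stated otherwise, times lie in $(0,T]$ and $C$ depends only on $d,\lambda,L,V,h,T$. From $t\omega(t)\le\kappa$ we get $h\le C\sigma$. Hence $h^2\le C\omega$ is integrable, and $h\star\sigma\le C$.

Let $\cH$ be the set of Borel functions $f$ such that $\|g_t*|f|\|_\infty\le h(t)$ for all $t>0$. It is stable under translation, reflection, and convolution with probability measures. For a signed measure $w$, let $\|w\|_h$ be the supremum of $|\langle w,f\rangle|$ over bounded scalar $f\in\cH$. Then
\[
\|K*w\|_\infty\le\|w\|_h,\qquad h(1)\|w\|_\TV\le\|w\|_h,\qquad\||K|*\mu\|_\infty\le\|\mu\|_h\quad(\mu\in\cP).
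\]

\begin{lemma}\label{l:volt}
Let $\rho\in\{1,\sigma,h,\omega\}$. Then $\omega\star\rho\le C\rho$. If $f\ge0$ is integrable on $(0,T)$ and $f\le A\rho+C_1\,\omega\star f$, then $f\le CA\rho$, where $C$ also depends on $C_1$.
\end{lemma}

\begin{proof}
Let $\omega_\beta(t)=e^{-\beta t}\omega(t)$ with $\beta\ge0$. By monotonicity,
\[
\omega_\beta\star\rho(t)\le\rho(t/2)\|\omega_\beta\|_{L^1}+\omega_\beta(t/2)\int_0^{t/2}\rho\le C'\|\omega_\beta\|_{L^1}\,\rho(t),
\]
with $C'=C'(d,\lambda,T)\ge1$. To bound the second term when $\rho\in\{1,\sigma\}$, use $\int_0^t\rho\le Ct\rho(t)$ and $t\omega_\beta(t)\le\|\omega_\beta\|_{L^1}$. When $\rho\in\{h,\omega\}$, use that $\omega_\beta/\rho$ is nonincreasing.

Choose $\beta$ with $C_1C'\|\omega_\beta\|_{L^1}\le\frac12$. The function $f_\beta=e^{-\beta t}f$ satisfies $f_\beta\le A\rho+C_1\omega_\beta\star f_\beta$. Iterating gives $f_\beta\le2A\rho$ almost everywhere, and then everywhere by one more substitution.
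\end{proof}

Let $\hat P_t$ be the semigroup with generator $\Delta-F\cdot\nabla$, let $\hat p_t$ be its density, and let $\theta_t$ be the flow of $-F$. By \cite[Theorem~1.2(i),(ii)]{MPZ}, for $t\le1$,
\[
\hat p_t(x,y)+\sqrt t\,|\nabla_x\hat p_t(x,y)|\le Cg_{Ct}(y-\theta_t(x)).
\]
Translating the zero of $F$ to the origin shows that $C\ge1$ depends only on $d$ and $L$. Synchronous coupling gives $\Lip(\hat P_tf)\le e^{-\lambda t}\Lip f$. Therefore, for all $t>0$ and $f\in\cH$, with $C=C(d,\lambda,L)$,
\begin{equation}\label{free}
\int|\nabla_x\hat p_t(x,y)|\dd y\le C\sigma(t),\qquad\hat P_t|f|\le Ch(t),\qquad\int|\nabla_x\hat p_t(x,y)|\,|f(y)|\dd y\le C\omega(t).
\end{equation}

Let $(v_t)$ be a weakly continuous flow in $\cP$ such that $b_t=K*v_t$ belongs to $L^2_tL^\infty_x$. By Girsanov's theorem, the SDE with drift $-F-b_t$ and noise $\sqrt2W$ is weakly well posed and has transition densities. Denote its semigroup by $Q^v_{s,t}$.

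\begin{lemma}\label{l:lin}
Uniformly in $v$, for $0<t-s\le T$ and bounded $f$,
\[
\|\nabla Q^v_{s,t}f\|_\infty\le C\min\big(\Lip f,\ \sigma(t-s)\|f\|_\infty\big).
\]
If moreover $f\in\cH$, then $\|\nabla Q^v_{s,t}f\|_\infty\le C\omega(t-s)$ and $\|Q^v_{s,t}f\|_\infty\le Ch(t-s)$.

Let $(\mu_t)$ be the marginals of a solution with drift $-F-\tilde b_t$, where $\|b_t\|_\infty+\|\tilde b_t\|_\infty=O(h(t))$. Then
\begin{equation}\label{comp}
\langle\mu_t,f\rangle=\langle\mu_0,Q^v_{0,t}f\rangle-\int_0^t\big\langle\mu_s,(\tilde b_s-b_s)\cdot\nabla Q^v_{s,t}f\big\rangle\dd s.
\end{equation}
\end{lemma}

\begin{proof}
First replace $K$ by $K_\eps$, which is smooth, has bounded derivatives and lies in $\cH$. Duhamel's formula reads
\[
Q^v_{s,t}f=\hat P_{t-s}f-\int_s^t\hat P_{r-s}(b_r\cdot\nabla Q^v_{r,t}f)\dd r.
\]
Since $b_r\in\cH$, \eqref{free} shows that $G(\tau)=\|\nabla Q^v_{t-\tau,t}f\|_\infty$ satisfies $G(\tau)\le\|\nabla\hat P_\tau f\|_\infty+C\omega\star G(\tau)$. Lemma~\ref{l:volt} gives the three gradient bounds. For $f\in\cH$, the same formula gives $\|Q^v_{t-\tau,t}f\|_\infty\le Ch(\tau)+Ch\star\omega(\tau)\le Ch(\tau)$. Identity \eqref{comp} follows from It\^o's formula.

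As $\eps\to0$, $b*V_\eps\to b$ almost everywhere, so the transition laws converge in total variation by Girsanov's theorem. The bounds pass to the limit. So does \eqref{comp}, because the gradients converge weakly-$*$ and $\mu_s$ has a density.
\end{proof}

\subsection{Stability and Lipschitz bound on $K*u$}

\begin{proposition}\label{p:pde}
For each initial law, \eqref{mkv} has a unique solution, and it is strong. For $\mu,\nu\in\cP$ and $z\in\R^d$,
\begin{gather}
\|S_t\mu\|_h\le Ch(t)\quad\text{for all }t>0,\label{apriori}\\
\|S_t\mu-S_t\nu\|_h\le C\omega(t)\W_1(\mu,\nu),\qquad\|S_t\mu-S_t\nu\|_\TV\le C\sigma(t)\W_1(\mu,\nu),\label{stabW}\\
\|S_t\mu-S_t\nu\|_h\le Ch(t)\|\mu-\nu\|_\TV,\qquad\|S_t\mu-S_t\nu\|_\TV\le C\|\mu-\nu\|_\TV,\label{stabTV}\\
\|S_t\mu(\cdot-z)-S_t\mu\|_h\le C\omega(t)|z|,\qquad\text{and so}\quad\Lip(K*S_t\mu)\le C\omega(t).\label{lip}
\end{gather}
Let $S'$ be the flow associated with $(F+a,K_\eps)$, where $a\in\R^d$ and $0<\eps\le1$. Then
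\begin{equation}\label{bias}
\|S'_t\mu-S_t\mu\|_h+\|a+K_\eps*S'_t\mu-K*S_t\mu\|_\infty\le C\omega(t)(\eps+|a|).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{l:lin}, applied on $[(t-1)_+,t]$, gives \eqref{apriori} for any solution. It gives the same bound for the iterates $v^0_t=\mu\hat P_t$ and $v^{n+1}_t=\mu Q^{v^n}_{0,t}$. By \eqref{comp},
\[
\|v^{n+1}-v^n\|_h\le C\omega\star\|v^n-v^{n-1}\|_h.
\]
Applying Lemma~\ref{l:volt} to the partial sums gives $\sum_n\|v^{n+1}_t-v^n_t\|_h\le Ch(t)$. The limit is a solution.

Let $\nu_t=S_t\nu$. Let $(\mu_t)$ be the marginals of a solution with drift $-F-K*\mu_t+e_t$, and suppose $\|\mu_t\|_h+\|e_t\|_\infty=O(h(t))$. Put $D(t)=\|\mu_t-\nu_t\|_h$. Then \eqref{comp} and Lemma~\ref{l:lin} give
\[
D\le C\min\big(\omega\,\W_1(\mu_0,\nu),\ h\,\|\mu_0-\nu\|_\TV\big)+C\omega\star(D+\|e\|_\infty).
\]
For $e=0$, Lemma~\ref{l:volt} gives uniqueness and the first bounds in \eqref{stabW} and \eqref{stabTV}. The second bounds follow from \eqref{comp} with $|f|\le1$, since $\sigma\star\omega\le C\sigma$ and $\sigma\star h\le C$. If $\|e_t\|_\infty\le\eta(1+\omega(t))$, we obtain
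\begin{equation}\label{pert}
D(t)\le C\omega(t)\big(\W_1(\mu_0,\nu)+\eta\big).
\end{equation}

The translate $\nu_t(\cdot-z)$ is such a flow, with $e=F-F(\cdot-z)$, so \eqref{pert} proves \eqref{lip}. Since $\omega$ is integrable, pathwise uniqueness follows.

Finally, $(F+a,K_\eps)$ satisfies our assumptions with the same $\lambda,L,h$. The flow $S_t\mu$ solves the corresponding equation with the extra drift $e_t=a+(K_\eps-K)*S_t\mu$. By \eqref{lip}, $\|e_t\|_\infty\le|a|+C\eps\omega(t)$. Now \eqref{pert} gives \eqref{bias}.
\end{proof}

Write $Q^\mu$ for $Q^v$ when $v_t=S_t\mu$, and $X^\mu_t(z)$ for the corresponding strong solution started at $z$. With the same Brownian motion, \eqref{lip} and Gr\"onwall's lemma give
\begin{equation}\label{sync}
\begin{aligned}
|X^\mu_t(z)-X^\nu_t(z')|&\le e^{C\kappa}\Big(e^{-\lambda t}|z-z'|+\int_0^t\|S_s\mu-S_s\nu\|_h\dd s\Big)\\
&\le e^{C\kappa}\big(e^{-\lambda t}|z-z'|+C\kappa\W_1(\mu,\nu)\big).
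\end{aligned}
\end{equation}
In particular, $S_t$ is Lipschitz for $\W_2$.

\begin{remark}\label{r:small}
Let $\|K\|_\cK\le M$, let $h$ be given by \eqref{gauge}, and let $T=1$. Then $\kappa\le C_*M$ with $C_*=C_*(\lambda)$, and $\omega\ge e^{-\lambda}M$ on $(0,1]$. If $M$ is below a threshold depending on $d,\lambda,L$, one can take $\beta=0$ in every use of Lemma~\ref{l:volt}. Moreover $\omega\star1\le\kappa\le C_*e^\lambda\omega$. The constant $C$ in \eqref{sync} then depends only on $d,\lambda,L$. All other constants in Sections~\ref{s:pde}--\ref{s:fin} depend on $K$ only through $M$.
\end{remark}

\section{Bounds on the $N$-particle semigroup}\label{s:cav}

In this section $K$ is smooth and bounded, with bounded derivatives. The constants depend on it only through $h$, and do not depend on $N$. Let $P_t$ be the semigroup of \eqref{cl}.

Let $\Phi$ be a bounded Borel function on $(\R^d)^N$. Let $D_j\Phi$ be the difference of its values when the $j$th coordinate takes two arbitrary values. For $I\subset\{1,\dots,N\}$ with $|I|\le2$, let $[\Phi]_I$ be the supremum of $|(\prod_{j\in I}D_j)\Phi|$ over all variables. In particular $[\Phi]_\emptyset=\|\Phi\|_\infty$. Define
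\[
\|\Phi\|_*=\sum_{|I|\le2}[\Phi]_I,\qquad A(\Phi)=\sum_{|I|\le2}\ \sum_{i\in I}[\nabla_i\Phi]_{I\setminus\{i\}},\qquad A_1(\Phi)=\sum_i\|\nabla_i\Phi\|_\infty.
\]
The discrete Leibniz rule gives $\|\Phi\Psi\|_*\le\|\Phi\|_*\|\Psi\|_*$. If $\Phi$ depends on $n$ coordinates, then $\|\Phi\|_*\le(1+2n^2)\|\Phi\|_\infty$. For a kernel $J$ and $j\ne l$, write $J_{jl}(x)=J(x_j-x_l)$.

Let $P^I_t$ be the semigroup obtained by deleting all interaction terms that involve an index of $I$. Under $P^I$, the particles of $I$ follow $\hat P$, independently of each other and of the remaining particles.

\begin{lemma}\label{l:dec}
Let $i\in I$ with $|I|\le2$, let $J\in\cH$ be bounded, and let $\Psi$ be bounded. For all $t>0$, with $C=C(d,\lambda,L)$,
\begin{gather*}
[P^I_t\Psi]_I\le C[\Psi]_I,\qquad[\nabla_iP^I_t\Psi]_{I\setminus\{i\}}\le C\sigma(t)[\Psi]_I,\\
[P^I_t(J_{jl}\Psi)]_I\le C\bar h(t)[\Psi]_{I\setminus\{j,l\}},\qquad[\nabla_iP^I_t(J_{jl}\Psi)]_{I\setminus\{i\}}\le C\sigma(t)\bar h(t)[\Psi]_{I\setminus\{j,l\}}.
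\end{gather*}
Here $\bar h=h$ if $I$ meets $\{j,l\}$, and $\bar h(t)=\|P^I_t|J_{jl}|\|_\infty$ otherwise.
\end{lemma}

\begin{proof}
Each quantity is an integral against a product kernel. One factor is a Markov kernel in the coordinates outside $I$. For each $n\in I$ there is one more factor, equal to $\hat p_t(x_n,y_n)-\hat p_t(x_n',y_n)$, or to $\nabla_x\hat p_t(x_i,y_i)$ for the differentiated index. These last factors have integral zero, and total variation at most $2$ and $C\sigma(t)$ respectively.

If $n\in I\setminus\{j,l\}$, then $J_{jl}$ does not depend on $y_n$. We may therefore subtract from $\Psi$ its value at $y_n=0$. After doing so for each such $n$, we bound the resulting function by $[\Psi]_{I\setminus\{j,l\}}$ and take absolute values of the kernels.

If $I$ meets $\{j,l\}$, integrate $|J_{jl}|$ first in a variable of $I\cap\{j,l\}$ and use \eqref{free}. Otherwise, integrate it against the Markov kernel. The first two bounds follow in the same way, with no factor $J_{jl}$.
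\end{proof}

\begin{proposition}\label{p:cav}
Let $\Phi,\Psi$ be bounded, and let $J\in\cH$ be bounded. Then
\begin{alignat}{2}
A(P_t\Phi)&\le C\sigma(t)\|\Phi\|_*,&\|P_t\Phi\|_*&\le C\|\Phi\|_*,\label{cav1}\\
A(P_t(J_{jl}\Psi))&\le C\omega(t)\|\Psi\|_*,\qquad&\|P_t(J_{jl}\Psi)\|_*&\le Ch(t)\|\Psi\|_*.\label{cav2}
\end{alignat}
If $\kappa$ is below a threshold depending only on $d,\lambda,L$, then $\int_0^\infty A(P_t\Phi)\dd t\le C\|\Phi\|_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a closed inequality.} The drift is Lipschitz, so $|\nabla P_t\Phi|\le C_{N,K}t^{-1/2}\|\Phi\|_\infty$. This crude bound gives the integrability required in Lemma~\ref{l:volt}. Duhamel's formula reads
\begin{equation}\label{duh}
P_t\Phi=P^I_t\Phi-\frac1N\sum_{\substack{j\ne l\\ \{j,l\}\cap I\ne\emptyset}}\int_0^tP^I_s\big(K_{jl}\cdot\nabla_jP_{t-s}\Phi\big)\dd s.
\end{equation}
Every pair in the sum meets $I$, so Lemma~\ref{l:dec} applies with $\bar h=h$:
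\[
[\nabla_iP_t\Phi]_{I\setminus\{i\}}\le[\nabla_iP^I_t\Phi]_{I\setminus\{i\}}+\frac CN\sum_{\substack{j\ne l\\ \{j,l\}\cap I\ne\emptyset}}\int_0^t\omega(s)\,[\nabla_jP_{t-s}\Phi]_{I\setminus\{j,l\}}\dd s.
\]
The set $I'=I\setminus\{j,l\}$ has at most one element and does not contain $j$. Hence $[\nabla_jP_{t-s}\Phi]_{I'}$ is one of the terms of $A(P_{t-s}\Phi)$.

Now sum over $I$ and $i\in I$. A given pair $(j,I')$ occurs at most $6N$ times: there are at most $N$ choices of $l$, three choices of $I\cap\{j,l\}$, and two choices of $i$. Thus, for all $t>0$ and with $C=C(d,\lambda,L)$,
\begin{equation}\label{closed}
A(P_t\Phi)\le\sum_{|I|\le2}\sum_{i\in I}[\nabla_iP^I_t\Phi]_{I\setminus\{i\}}+C\int_0^t\omega(s)A(P_{t-s}\Phi)\dd s.
\end{equation}
Summing only over $|I|=1$ gives
\begin{equation}\label{closed1}
A_1(P_t\Phi)\le\sum_i\|\nabla_iP^{\{i\}}_t\Phi\|_\infty+C\int_0^t\omega(s)A_1(P_{t-s}\Phi)\dd s.
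\end{equation}
The same count without the gradient gives
\begin{equation}\label{closed0}
\|P_t\Phi\|_*\le\|P_t\Phi\|_\infty+\sum_{1\le|I|\le2}[P^I_t\Phi]_I+C\int_0^th(s)A(P_{t-s}\Phi)\dd s.
\end{equation}

\textbf{Step 2: bounded observables.} By Lemma~\ref{l:dec}, the first term on the right of \eqref{closed} is at most $C\sigma(t)\|\Phi\|_*$. Lemma~\ref{l:volt} and \eqref{closed0} then give \eqref{cav1}. If $C\kappa\le\frac12$, integrating \eqref{closed} in time gives the last assertion of the proposition.

\textbf{Step 3: a Krylov estimate.} Take $\Phi=|J_{jl}|$. If $i\notin\{j,l\}$, then $P^{\{i\}}_t\Phi$ does not depend on $x_i$. So the first sum in \eqref{closed1} has only two terms, each at most $C\omega(t)$. Hence $A_1(P_t\Phi)\le C\omega(t)$. Formula \eqref{duh} with $I=\{j\}$, together with \eqref{free}, gives
\[
\|P_t|J_{jl}|\|_\infty\le Ch(t)+Ch\star\omega(t)\le Ch(t).
\]
The same proof applies to a system with fewer particles and the same coefficient $1/N$. Therefore $\bar h\le Ch$ in all cases of Lemma~\ref{l:dec}.

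\textbf{Step 4: singular observables.} Take $\Phi=J_{jl}\Psi$. Each set $I'$ is equal to $I\setminus\{j,l\}$ for at most four sets $I$. By Step~3, the first term on the right of \eqref{closed} is at most $C\omega(t)\|\Psi\|_*$. The first two terms on the right of \eqref{closed0} are at most $Ch(t)\|\Psi\|_*$. Lemma~\ref{l:volt} gives \eqref{cav2}.
\end{proof}

\section{Error between particles and independent processes}\label{s:fin}

\subsection{Independent initial positions}

We keep $K$ smooth, as in Section~\ref{s:cav}. Let $Y$ solve \eqref{cl}, with independent initial positions of laws $\nu^1,\dots,\nu^N$. Dirac masses are allowed. Set $\nu=\frac1N\sum_i\nu^i$ and $b_t=K*S_t\nu$, and let $X^i_t=X^\nu_t(Y^i_0)$ be driven by $W^i$. The $X^i$ are independent. Their laws $\nu^i_t$ have average $S_t\nu$, and $\|\nu^i_t\|_h\le Ch(t)$ for all $t>0$ by Lemma~\ref{l:lin}.

\begin{proposition}\label{p:fin}
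For bounded $\Phi$ and all $t>0$, with $C$ independent of $t$,
\begin{equation}\label{weak}
|\E\Phi(Y_t)-\E\Phi(X_t)|\le\frac CN\int_0^th(s)A(P_{t-s}\Phi)\dd s.
\end{equation}
Moreover, $\max_i\sup_{t\le T}\E|Y^i_t-X^i_t|^2\le C/N$.
\end{proposition}

\begin{proof}
The fluctuation of the force on particle $i$ is
\[
R^i_t(x)=\frac1N\sum_{j\ne i}K_{ij}(x)-b_t(x_i)=\frac1N\sum_{j\ne i}\big(K_{ij}(x)-K*\nu^j_t(x_i)\big)-\frac1NK*\nu^i_t(x_i).
\]
At $x=X_t$, the $j$th summand on the right has $L^1(\PP)$ norm at most $Ch(t)$. It is also centred conditionally on $(X^l_t)_{l\ne j}$. When we multiply it by a bounded field $G$ and take expectations, we may therefore subtract from $G$ its value at $x_j=0$. This gives
\begin{equation}\label{centre}
|\E[R^i_t\cdot G(X_t)]|\le\frac{Ch(t)}N\Big(\|G\|_\infty+\sum_{j\ne i}[G]_{\{j\}}\Big).
\end{equation}
It\^o's formula for $s\mapsto P_{t-s}\Phi(X_s)$ gives
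\[
\E\Phi(X_t)-\E\Phi(Y_t)=\sum_i\int_0^t\E\big[R^i_s\cdot\nabla_iP_{t-s}\Phi(X_s)\big]\dd s.
\]
Together with \eqref{centre}, this proves \eqref{weak}.

Let $\Psi$ be a bounded field and $t\le T$. The function $x\mapsto b_t(x_i)$ has $\|\cdot\|_*$ norm at most $Ch(t)$. So Proposition~\ref{p:cav} gives
\[
A\big(P_\tau(R^i_t\cdot\Psi)\big)\le C\big(\omega(\tau)+h(t)\sigma(\tau)\big)\|\Psi\|_*.
\]
Use \eqref{weak} with $\Phi=R^i_t\cdot\Psi$, the bounds $h\star\omega\le Ch$ and $h\star\sigma\le C$, and \eqref{centre}. We obtain
\begin{equation}\label{key}
|\E[R^i_t\cdot\Psi(Y_t)]|\le\frac{Ch(t)}N\|\Psi\|_*.
\end{equation}

Now set $\Psi_s=\int_s^tP_{r-s}R^i_r\dd r$. Proposition~\ref{p:cav} gives $\|\Psi_s\|_*\le C\int_s^t(h(r-s)+h(r))\dd r\le C$. By the Markov property and \eqref{key},
\[
\E\Big|\int_0^tR^i_s(Y_s)\dd s\Big|^2=2\int_0^t\E[R^i_s\cdot\Psi_s(Y_s)]\dd s\le\frac CN.
\]
Finally,
\[
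Y^i_t-X^i_t=-\int_0^t\big((F+b_s)(Y^i_s)-(F+b_s)(X^i_s)\big)\dd s-\int_0^tR^i_s(Y_s)\dd s.
\]
By \eqref{lip}, $\Lip(F+b_s)\le L+C\omega(s)$. Gr\"onwall's lemma in $L^2(\PP)$ concludes the proof.
\end{proof}

\subsection{Arbitrary initial laws}\label{s:arb}

We return to a general kernel $K$. For $0<\eps\le1$ and $a\in\R^d$, we call \emph{regularised system} the system \eqref{cl} with coefficients $(F+a,K_\eps)$. Let $Y_t(x)$ be its solution started at $x$, and put
\[
\bar r=N^{-1/2}+\eps+|a|.
\]
System \eqref{mod} is the case $\eps=N^{-\alpha}$, $a=K_\eps(0)/N$. Since $V_\eps\le Cg_{\eps^2}$, we have $|K_\eps(0)|\le Ch(\eps^2)\le C/\eps$. Hence $\bar r\le CN^{-\alpha}$ when $\alpha\le\frac12$. System \eqref{cl} is the limit in law as $\eps\to0$ with $a=0$, by Lemma~\ref{l:wp}.

By lower semicontinuity, it is enough to prove the upper bounds of Theorem~\ref{t:main}, Theorem~\ref{t:small}(ii) and Corollary~\ref{c:dens} for the regularised system, with $\bar r$ in place of $r_N$.

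Apply Proposition~\ref{p:fin} to $(F+a,K_\eps)$, and then use \eqref{bias} and \eqref{lip} to return to $(F,K)$. For independent initial positions with average law $\nu$, this gives
\begin{equation}\label{strong}
\|Y^i_t-X^\nu_t(Y^i_0)\|_{L^2(\PP)}\le C\bar r.
\end{equation}

Define $\mathbf X_t(x)=(X^{m_x}_t(x_i))_{i\le N}$ and $\mathbf X^u_t(x)=(X^u_t(x_i))_{i\le N}$, where the $i$th coordinate is driven by $W^i$. Let $\Pi_t(x)=\bigotimes_i\delta_{x_i}Q^{m_x}_{0,t}$ be the law of $\mathbf X_t(x)$.

Let $(x,y)$ be a random pair, independent of the noise, with $\cL(y)=u^{\otimes N}$. We use \eqref{strong} three times: conditionally on $x$, conditionally on $y$, and with $\nu^i=u$. This gives
\begin{equation}\label{three}
\|d^N(Y_t(x),\mathbf X_t(x))\|_{L^2}+\|d^N(\mathbf X_t(y),Y_t(y))\|_{L^2}+\|d^N(Y_t(y),\mathbf X^u_t(y))\|_{L^2}\le C\bar r.
\end{equation}
Consequently,
\begin{equation}\label{step}
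\W_2^N\big(\cL(Y_t(x)),(S_tu)^{\otimes N}\big)\le\big\|\W_2^N(\Pi_t(x),\Pi_t(y))\big\|_{L^2(\PP)}+C\bar r.
\end{equation}
Moreover, \eqref{sync} gives
\begin{equation}\label{syncN}
d^N(\mathbf X_t(x),\mathbf X_t(y))\le e^{C\kappa}(e^{-\lambda t}+C\kappa)\,d^N(x,y).
\end{equation}
Taking an optimal coupling $(x,y)$ in \eqref{step} and using \eqref{syncN} proves Theorem~\ref{t:main}(i).

\section{Long times: proofs of Theorems~\ref{t:main} and~\ref{t:small}}\label{s:long}

\subsection{Small kernels}

\begin{proof}[Proof of Theorem~\ref{t:small}]
By Remark~\ref{r:small}, we can fix $M$ so small that the factor in \eqref{syncN} at $t=1$ is at most some $\theta<1$. Then \eqref{sync} shows that $S_1$ is a $\theta$-contraction of $(\cP_2,\W_2)$. Its fixed point is stationary because $S_t$ commutes with $S_1$. This proves (i).

Put $\Delta_t=\|d^N(Y_t,X_t)\|_{L^2(\PP)}$. Apply \eqref{three} and \eqref{syncN} from an integer time $n$, with $(x,y)=(Y_n,X_n)$ and $u=u_n$. We get
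\[
\Delta_{n+1}\le\theta\Delta_n+C\bar r,\qquad\sup_{s\le1}\Delta_{n+s}\le C(\Delta_n+\bar r).
\]
Iterating proves (ii).

For (iii), decrease $M$ so that the last assertion of Proposition~\ref{p:cav} holds. We have $h\star A(P_\cdot\Phi)\le C\|\Phi\|_*$ at all times. Indeed, for $t\le1$ this follows from \eqref{cav1}. For $t>1$, split $\int_0^th(s)A(P_{t-s}\Phi)\dd s$ at $s=1$. The part $s\ge1$ is at most $h(1)\int_0^\infty A(P_\tau\Phi)\dd\tau$. For the part $s\le1$, note that \eqref{closed0} and the same splitting give a bound on $\|P_\tau\Phi\|_*$ once $A(P_\tau\Phi)$ is bounded for $\tau\ge1$. The latter follows directly from \eqref{closed}: the function $\sigma_0(\tau)=(\tau\wedge1)^{-1/2}$ satisfies $\omega\star\sigma_0\le C\kappa\sigma_0$ on $(0,\infty)$, by the proof of Lemma~\ref{l:volt}, so that $A(P_\tau\Phi)\le C\sigma_0(\tau)\|\Phi\|_*$ for all $\tau>0$ when $\kappa$ is small. Hence the part $s\le1$ is at most $C\|\Phi\|_*\int_0^1h(s)\sigma_0(1-s)\dd s\le C\|\Phi\|_*$.

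Now apply \eqref{weak} to the regularised system with $a=0$, with $\nu^i=u_0$ and $\Phi$ a continuous function of $n$ coordinates bounded by $1$. This gives
\[
|\E\Phi(Y_t)-\langle(S'_tu_0)^{\otimes n},\Phi\rangle|\le Cn^2/N.
\]
Let $\eps\to0$, using \eqref{bias} and Lemma~\ref{l:wp}, and take the supremum over $\Phi$.
\end{proof}

\subsection{Ergodic limit equations}

For large kernels we need two more ingredients. The first concerns linear equations and is proved in Appendix~\ref{a:w2}.

\begin{lemma}\label{l:w2}
Let $\|b_t\|_\infty+\Lip(b_t)\le B$, and let $Q_{s,t}$ be the semigroup with generator $\Delta-(F+b_t)\cdot\nabla$. There are $C,\gamma>0$, depending only on $\lambda$ and $B$, such that
\[
\W_2(\mu Q_{s,t},\nu Q_{s,t})\le Ce^{-\gamma(t-s)}\W_2(\mu,\nu).
\]
\end{lemma}

By \eqref{apriori}, \eqref{lip} and the semigroup property of $S$, this lemma applies to $Q^\nu$ on $[1,\infty)$, uniformly in $\nu$. Let $n\ge1$ be an integer. Replace $Q^\mu$ by $Q^\nu$ successively on the intervals $[j,j+1]$, $j<n$. Bound each change by \eqref{sync}, and propagate it to time $n$ by Lemma~\ref{l:w2}. With $C$ independent of $n$, we get
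\begin{equation}\label{tele}
\W_2(\delta_zQ^\mu_{0,n},\delta_{z'}Q^\nu_{0,n})\le Ce^{-\gamma n}|z-z'|+C\int_0^ne^{-\gamma(n-s)}\|S_s\mu-S_s\nu\|_h\dd s.
\end{equation}

The second ingredient turns stability at $u_\infty$ into stability near $u_\infty$. It is needed because an empirical measure is never equal to $u_\infty$.

\begin{lemma}\label{l:four}
Assume \eqref{erg}. For $\mu,\nu\in\cP_2$ and $2\le t\le T$, with $C$ independent of $T$,
\[
\|S_t\mu-S_t\nu\|_h\le\big(Ce^{-c_0t}+C_T\W_1(\nu,u_\infty)^{1/2}\big)\W_2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
By \eqref{erg}, $u_\infty$ is stationary. Let $\mu_s=S_{1+s}\mu$ and $\nu_s=S_{1+s}\nu$. By \eqref{sync} and \eqref{stabW},
\[
\ell:=\W_2(\mu_0,\nu_0)\le C\W_2(\mu,\nu),\qquad\eta:=\|\nu_0-u_\infty\|_\TV\le\min\big(2,C\W_1(\nu,u_\infty)\big).
\]
Let $\pi$ be an optimal coupling of $\mu_0$ and $\nu_0$, and let $\nu'=\nu_0\wedge u_\infty$. Define $\pi'=\frac{\dd\nu'}{\dd\nu_0}(y)\,\pi(\dd x,\dd y)$, and let $\mu'$ be its first marginal. Then $\tilde\mu_0=\mu'+u_\infty-\nu'$ is a probability measure, and
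\[
\W_2(\tilde\mu_0,u_\infty)\le\ell,\qquad\|\mu_0-\tilde\mu_0\|_\TV\le\eta.
\]
Put $\tilde\mu_s=S_s\tilde\mu_0$, $w_s=\tilde\mu_s-u_\infty$ and $z_s=\mu_s-\nu_s-w_s$. The measure $z_0$ is the difference of the marginals of $\pi-\pi'$, whose mass is $\eta/2$. By the Cauchy--Schwarz inequality,
\[
|\langle z_0,\varphi\rangle|\le\sqrt\eta\,\ell\,\Lip\varphi.
\]

Write \eqref{comp} with $v=(\nu_s)$ for each of the four solutions $\mu_s,\nu_s,\tilde\mu_s,u_\infty$. Combining the four identities gives
\[
\langle z_s,f\rangle=\langle z_0,Q^v_{0,s}f\rangle-\int_0^s\langle\mathsf j_r,\nabla Q^v_{r,s}f\rangle\dd r,
\]
where
\[
\mathsf j_r=\mu_r\,K*z_r+(\mu_r-\tilde\mu_r)\,K*w_r+w_r\,K*(\nu_r-u_\infty).
\]
By \eqref{stabW} and \eqref{stabTV}, the second term has total variation at most $C_T\eta\cdot\omega(r)\ell$. The third has total variation at most $C_T\sigma(r)\ell\cdot h(r)\eta$. Hence
\[
\|z\|_h\le C_T\sqrt\eta\,\ell\,\omega+C_T\,\omega\star\|z\|_h.
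\]
Lemma~\ref{l:volt} gives $\|z_s\|_h\le C_T\sqrt\eta\,\ell$ for $1\le s\le T$. For $s\ge1$, \eqref{stabW} and \eqref{erg} give
\[
\|w_s\|_h\le C\W_1(\tilde\mu_{s-1},u_\infty)\le Ce^{-c_0s}\ell.
\]
Add the two bounds at $s=t-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Apply \eqref{tele} coordinatewise, with $\mu=m_x$ and $\nu=m_y$. Bound the integrand by \eqref{stabW} for $s\le2$, and by Lemma~\ref{l:four} for $s\ge2$. We obtain
\[
\W_2^N(\Pi_n(x),\Pi_n(y))\le\big(Ce^{-\gamma'n}+C_n\W_1(m_y,u_\infty)^{1/2}\big)d^N(x,y),
\]
where $C$ and $\gamma'>0$ do not depend on $n$. Using \eqref{apriori} in \eqref{tele} instead, the same distance is at most $Ce^{-\gamma n}d^N(x,y)+C$. Fix $n$ large, and then $\eta>0$ small. For all $x,y$ we get
\begin{equation}\label{half}
\W_2^N(\Pi_n(x),\Pi_n(y))\le\tfrac12d^N(x,y)+C\,\mathbf 1_{\{\W_1(m_y,u_\infty)>3\eta\}}.
\end{equation}

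Suppose that $\W_2(u,u_\infty)\le\eta$ and $\cL(y)=u^{\otimes N}$. The second moments of such measures $u$ are bounded. By \cite[Theorem~1]{FG}, $\E\W_1(m_y,u)\le\eta$ for $N\ge N_0$, with $N_0$ independent of $u$. As in \cite{CRT}, the Efron--Stein inequality gives
\[
\operatorname{Var}\W_1(m_y,u)\le\frac1N\int|z|^2u(\dd z).
\]
By Chebyshev's inequality, the event in \eqref{half} has probability at most $C/N$. After enlarging $C$, this also holds for $N<N_0$.

By \eqref{erg}, there is $t_0$, depending on $u_0$ only through a bound on its second moment, such that $\W_2(u_t,u_\infty)\le\eta$ for $t\ge t_0$. Apply \eqref{step} and \eqref{half} to an optimal coupling at time $t$. This gives
\[
\cD_N(t+n)\le\tfrac12\cD_N(t)+C\bar r,\qquad t\ge t_0.
\]
Part (i) on $[0,t_0+n]$ and iteration give the result, with $c=(\log2)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Take $\cL(Y_0)=\mu^{\otimes N}$, and recall that $\W_2^N(\mu^{\otimes N},\nu^{\otimes N})=\W_2(\mu,\nu)$. Let $N\to\infty$, using part (i) for the initial law $\mu$. We get
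\[
\W_2(S_t\mu,S_tu_0)\le Ce^{-ct}\W_2(\mu,u_0).
\]
The choice $\mu=u_s$, $s\le1$, shows that $(u_t)$ is Cauchy for $\W_2$ as $t\to\infty$. Its limit $u_\infty$ is stationary because $S_t$ is continuous. The same inequality with $u_\infty$ as initial datum is \eqref{erg}.
\end{proof}

\section{Proof of Corollary~\ref{c:dens}}\label{s:dens}

Let $p=k^*\in[1,2)$, $\tau=t\wedge1$ and $\vartheta=N^{-(1-d\alpha)/2}$. Take $h$ proportional to $(t\wedge1)^{-d/2k}$. Then $\|w\|_{L^p}\le C\|w\|_h$ and $\omega(\tau)\le C\tau^{-1/2-d/2k}$. For a random function $\xi$, write $\mathcal N_p(\xi)=(\E\|\xi\|_{L^p}^2)^{1/2}$, so that $\mathcal N_p\le\mathcal N_1+\mathcal N_2$. We work with the regularised system. Primes refer to the coefficients $(F+a,K_\eps)$.

\textbf{Step 1.} In the setting of Proposition~\ref{p:fin}, we claim that
\[
\mathcal N_p\big(V^N*(m_{Y_\tau}-m_{X_\tau})\big)\le C\vartheta.
\]
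The strong estimate bounds $\mathcal N_1$ by $C\|\nabla V^N\|_{L^1}N^{-1/2}\le CN^{\alpha-1/2}$, which is at most $C\vartheta$ since $d\ge2$. For $\mathcal N_2$, let $\Phi(x)=\|V^N*(m_x-S'_\tau\nu)\|_{L^2}^2$. This is an average of functions of at most two coordinates, each bounded by $CN^{d\alpha}$, so $\|\Phi\|_*\le CN^{d\alpha}$. By independence, $\E\Phi(X_\tau)\le C\vartheta^2$. By \eqref{weak} and \eqref{cav1}, $\E\Phi(Y_\tau)\le C\vartheta^2$ as well.

\textbf{Step 2.} Fix $x,y$. Let $(\xi,\zeta)$ be the coupling of $\Pi'_\tau(x)$ and $\Pi'_\tau(y)$ formed by independent maximal couplings of the coordinates. By \eqref{comp} and \eqref{stabW},
\[
\PP(\xi_i\ne\zeta_i)\le C\sigma(\tau)\big(|x_i-y_i|+d^N(x,y)\big).
\]
Let $Z=V^N*(m_\xi-m_\zeta)$. Counting the indices with $\xi_i\ne\zeta_i$ gives $\mathcal N_1(Z-\E Z)\le C\sigma(\tau)d^N(x,y)+CN^{-1/2}$. Independence gives $\mathcal N_2(Z-\E Z)\le C\vartheta$. By \eqref{stabW}, $\|\E Z\|_{L^p}\le C\omega(\tau)d^N(x,y)$. Hence
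\[
\mathcal N_p(Z)\le C\omega(\tau)d^N(x,y)+C\vartheta.
\]

\textbf{Step 3.} Let $v=S'_\tau u_{t-\tau}$. Its moment of order $q$ is bounded uniformly in $t$, by \eqref{apriori} and the contractivity of $F$. Let $\cL(\xi)=v^{\otimes N}$. H\"older's inequality applies since $q>d(2/p-1)$, and gives
\[
\mathcal N_p\big(V^N*(m_\xi-v)\big)^2\le C\int(1+|z|)^q\operatorname{Var}\big(V^N*m_\xi(z)\big)\dd z\le C\vartheta^2.
\]
By \eqref{lip} and \eqref{bias}, $\|V^N*v-u_t\|_{L^p}\le C\omega(\tau)(N^{-\alpha}+\bar r)$.

\textbf{Conclusion.} Let $(x,y)$ be an optimal coupling of $\cL(Y_{t-\tau})$ and $u_{t-\tau}^{\otimes N}$. Consider the $L^2$ norm of the function $\xi\mapsto\|V^N*m_\xi-u_t\|_{L^p}$ under the five laws
\[
\cL(Y_\tau(x)),\quad\E\,\Pi'_\tau(x),\quad\E\,\Pi'_\tau(y),\quad\cL(Y_\tau(y)),\quad v^{\otimes N}.
\]
By Steps 1 and 2, consecutive values differ by at most $C\omega(\tau)\cD_N(t-\tau)+C\vartheta$. Step~3 bounds the last value. Theorem~\ref{t:main}(ii) completes the proof. \qed

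\section{Large kernels and optimality}\label{s:ex}

\begin{proof}[Proof of Proposition~\ref{p:large}]
Choose $V=V_0*V_0$ with $V_0$ radial. Then $K_\eps$ has the same structure as $K$. We prove \eqref{erg} for $K_\eps$, with constants independent of $\eps$, and drop the index $\eps$. Let $H$ denote relative entropy.

In case (i), the measures proportional to $e^{-U-\Gamma*\mu}$ satisfy a logarithmic Sobolev inequality with a constant depending only on $\lambda$ and $\|\Gamma\|_\infty$, by the Bakry--\'Emery and Holley--Stroock criteria. The energy $\int U\dd\mu+\frac12\iint\Gamma(x-y)\,\mu(\dd x)\mu(\dd y)$ is convex in $\mu$. Under these two conditions, the free energy $\mathcal F$ (energy plus entropy) satisfies
\[
\mathcal F(S_t\mu)-\mathcal F(u_\infty)\le e^{-ct}\big(\mathcal F(\mu)-\mathcal F(u_\infty)\big).
\]
Here $u_\infty\propto e^{-U-\Gamma*u_\infty}$ is its minimiser, and $c$ depends only on the logarithmic Sobolev constant \cite{Chi,NWS}. Moreover,
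\[
\mathcal F(\mu)-\mathcal F(u_\infty)=H(\mu|u_\infty)+\tfrac12\langle\mu-u_\infty,\Gamma*(\mu-u_\infty)\rangle.
\]
By positivity and Pinsker's inequality, this lies between $H(\mu|u_\infty)$ and $CH(\mu|u_\infty)$.

In case (ii), let $u_\infty$ be the standard Gaussian measure. The kernel is odd and divergence free, and $x\cdot K(x)=0$. So the interaction does not contribute to $\frac{\dd}{\dd t}H(S_t\mu|u_\infty)$, and the Gaussian logarithmic Sobolev inequality applies.

In both cases $H(S_t\mu|u_\infty)\le Ce^{-ct}H(\mu|u_\infty)$, and $u_\infty$ satisfies Talagrand's inequality $\W_2(\mu,u_\infty)^2\le CH(\mu|u_\infty)$. It remains to show that $H(S_2\mu|u_\infty)\le C\W_2(\mu,u_\infty)^2$. We use the usual shifted coupling. Let $X$ solve \eqref{mkv} from $\mu$, and let $X'_1$ have law $u_\infty$ and be optimally coupled with $X_1$. On $[1,2]$, set
\[
X'_t=X_t+(2-t)(X'_1-X_1).
\]
By \eqref{stabW} and \eqref{lip}, $X'$ solves the stationary equation up to an extra drift bounded by $C(|X'_1-X_1|+\W_1(\mu,u_\infty))$. Since $X'_2=X_2$, Girsanov's theorem and \eqref{sync} give the claim.

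Finally, the equilibria are bounded by a fixed multiple of a Gaussian density. They therefore converge in $\W_2$ along a sequence $\eps\to0$. By \eqref{bias}, \eqref{erg} passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:opt}(i)]
Since $K$ is odd, $\bar Y=\frac1N\sum_iY^i$ is an Ornstein--Uhlenbeck process, and $\E|\bar Y_t|^2=d(1-e^{-2t})/N$. The law $u_t$ is centred, and its second moment is
\[
v_t=d(1-e^{-2t})-\int_0^te^{-2(t-s)}\iint(x-y)\cdot K(x-y)\,u_s(\dd x)u_s(\dd y)\dd s.
\]
By Girsanov's theorem, $u_s$ is equivalent to Lebesgue measure, so $v_t<d(1-e^{-2t})$. The barycentre is $1$-Lipschitz for $d^N$. Hence
\[
\cD_N(t)\ge\big(\sqrt{d(1-e^{-2t})}-\sqrt{v_t}\big)N^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:opt}(ii)]
Let $\chi$ be a smooth radial cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $\eta\in(0,1]$ and $\delta\in(0,\frac12)$, set
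\[
K(x)=-\eta\,\chi(x)\frac x{|x|^2+\delta^2},\qquad\text{so that}\qquad\|K\|_{L^{d,q}}\le C\eta\,|\log\delta|^{1/q}.
\]
Suppose that $\cD_N(1)\le C_K\cD_N(0)+o(1)$. We show that $C_K\ge c\,e^{c\eta|\log\delta|}$, where $c>0$ depends only on $d$ and $\chi$. The choice $\eta=|\log\delta|^{-\gamma}$, with $1/q<\gamma<1$ and $\delta\to0$, then proves the statement.

\textbf{Step 1: reduction to one particle.} Start a fraction $\theta$ of the particles at $z$ and the others at $0$, so that $\cD_N(0)=\sqrt\theta|z|$. Let $\mu=\theta\delta_z+(1-\theta)\delta_0$. Letting $N\to\infty$, Proposition~\ref{p:fin} gives
\[
\sqrt\theta\,\W_2(\delta_zQ^\mu_{0,1},u_1)\le C_K\sqrt\theta|z|.
\]
Divide by $\sqrt\theta$ and let $\theta\to0$, using \eqref{sync}. The function $\psi(z)=\E[X^{\delta_0}_1(z)\cdot e_1]$ then satisfies $|\psi(z)-\psi(0)|\le C_K|z|$.

\textbf{Step 2: a Feynman--Kac formula.} By uniqueness, $u_t$ is radial. Thus $-x-K*u_t(x)=\beta_t(|x|)x$, where $\beta$ is bounded and smooth in space. A function $f(t,|z|)z_1$ solves the backward Kolmogorov equation when $f$, viewed as a radial function of $\zeta\in\R^{d+2}$, solves
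\[
\partial_tf+\Delta f+\beta_t\,\zeta\cdot\nabla f+\beta_tf=0.
\]
Let $Z$ be the diffusion in $\R^{d+2}$ with drift $\beta_t(|\zeta|)\zeta$ and noise $\sqrt2W$, started at $0$. The Feynman--Kac formula and Jensen's inequality give
\begin{equation}\label{FK}
C_K\ge\partial_1\psi(0)=\E\exp\int_0^1\beta_t(|Z_t|)\dd t\ge\exp\int_0^1\E\beta_t(|Z_t|)\dd t.
\end{equation}

\textbf{Step 3: bounds on $\beta$.} The field $(1-\chi(x))x/(|x|^2+\delta^2)$ is Lipschitz uniformly in $\delta$, and its convolution with $u_t$ vanishes at $0$. Therefore
\[
\beta_t(r)=\frac\eta{r^2}\int\Theta(r,y)\,u_t(\dd y)+O(1),
\]
where $\Theta(r,y)$ is the average of $x\cdot(x-y)/(|x-y|^2+\delta^2)$ over the sphere $|x|=r$.

The divergence of $x/(|x|^2+\delta^2)$ is $((d-2)|x|^2+d\delta^2)/(|x|^2+\delta^2)^2$. It is positive, and its integral over any ball of radius $r$ is at most $Cr^{d-2}$. By the divergence theorem, $0\le\Theta\le C$. If $|y|\le r/2$ and $\delta\le r$, a pointwise bound gives $\Theta(r,y)\ge2/13$.

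It follows that $\beta\ge-C$ and $r^2\beta_t(r)\le C(1+r^2)$. So for $t\le1$, the second moments of $u_t$ and $Z_t$ are at most $C_1t$, for some $C_1\ge1$. By Markov's inequality,
\[
\beta_t(r)\ge\frac\eta{13r^2}-C\qquad\text{when }\delta^2\le t\le1\text{ and }r^2\ge8C_1t.
\]
Since $\beta\ge-C$, the one-dimensional comparison theorem bounds $|Z_t|^2$ from below by the squared norm of an Ornstein--Uhlenbeck process. Hence $\PP(|Z_t|^2\ge8C_1t)\ge p$ for all $t\in(0,1]$, where $p>0$ does not depend on $\eta$ or $\delta$. Also $\PP(|Z_t|^2>2C_1t/p)\le p/2$. Therefore $\E\beta_t(|Z_t|)\ge c\eta/t-C$ on $[\delta^2,1]$. Inserting this in \eqref{FK} gives the claim.
\end{proof}

\appendix

\section{Well-posedness of the classical particle system}

\begin{lemma}\label{l:wp}
For every $N$ and every initial law, \eqref{cl} has a weak solution, unique in law. The regularised systems $Y^\eps$ with $a=0$ converge to it in law as $\eps\to0$. Every limit point of $(Y^\eps,W)$ is a weak solution together with its driving noise.
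\end{lemma}

\begin{proof}
This is the standard argument for Kato-class drifts \cite{BC}. Constants may depend on $N$. Let $\mathbf B$ and $\mathbf B^\eps$ be the interaction drifts on $(\R^d)^N$. For a kernel $J$, put $\ell_J(\tau)=\int_0^\tau t^{-1/2}\|g_t*|J|\|_\infty\dd t$.

Let $Y$ be a weak solution of \eqref{cl}, and let $J\ge0$ be smooth and bounded. For $\tau\le1$, the function $\psi_s=\int_s^\tau\hat P^{\otimes N}_{r-s}J_{ij}\dd r$ satisfies $\|\psi\|_\infty\le C\sqrt\tau\,\ell_J(\tau)$ and $\|\nabla\psi\|_\infty\le C\ell_J(\tau)$. Let $\varsigma\le\tau$ be a stopping time such that $\int_0^\varsigma|\mathbf B|(Y_s)\dd s$ is bounded. It\^o's formula gives
\[
\E\int_0^\varsigma J_{ij}(Y_s)\dd s\le C\ell_J(\tau)\Big(\sqrt\tau+\E\int_0^\varsigma|\mathbf B|(Y_s)\dd s\Big).
\]
This shows that $Y^i-Y^j$ spends no time in Lebesgue-null sets. The inequality therefore extends to Borel $J$, by truncation and mollification.

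Take $J=|K|$ and $\tau$ small, absorb the last term, and remove the stopping time. The same argument applies from any initial time, and to $Y^\eps$. Uniformly in $\eps$, we obtain
\begin{equation}\label{kry}
\E\Big[\int_s^{s+\tau}|J_{ij}|(Y_r)\dd r\,\Big|\,\mathcal F_s\Big]\le C\sqrt\tau\,\ell_J(\tau).
\end{equation}
By Khasminskii's lemma, the $n$th moment of this integral is at most $n!\,(C\sqrt\tau\,\ell_J(\tau))^n$. So all these processes form a tight family, and their limit points also satisfy \eqref{kry}.

For $J=(K-K_\eps)\mathbf 1_{B(0,R)}$, dominated convergence gives $\ell_J(\tau)\to0$ as $\eps\to0$. Together with tightness and the moment bound, this gives
\[
\E\int_0^t|\mathbf B-\mathbf B^\eps|(Y_s)\dd s\longrightarrow0,
\]
uniformly over the family and its limit points. Since $\mathbf B^\eps$ is continuous, every limit point solves \eqref{cl}.

For uniqueness, let $\varphi$ be smooth and compactly supported, and let $P^\eps$ be the semigroup of $Y^\eps$. By \eqref{closed1} and Lemma~\ref{l:volt}, $\nabla P^\eps_s\varphi$ is bounded uniformly in $\eps$ and $s\le t$. For any weak solution $Y$, It\^o's formula gives
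\[
|\E\varphi(Y_t)-\E P^\eps_t\varphi(Y_0)|\le C\,\E\int_0^t|\mathbf B-\mathbf B^\eps|(Y_s)\dd s\longrightarrow0.
\]
So the one-time marginals are unique for every initial law. This implies uniqueness in law.
\end{proof}

\section{Proof of Lemma~\ref{l:w2}}\label{a:w2}

The $\W_1$ version of the lemma is due to Eberle \cite{Eb}. For $\W_2$, see \cite{Mon} at high temperature, the discussion in \cite{Mon2}, and \cite{Unif} for Langevin diffusions. We need time-dependent drifts which are not gradients, so we include a proof. By mollification we may assume that the coefficients are smooth.

\textbf{Step 1: contraction in $\W_1$.} Under reflection coupling, the distance $r_t$ between two solutions has drift at most $2B-\lambda r_t$ and quadratic variation $8\dd t$, until it hits $0$. Let
\[
\phi(r)=r+A(1-e^{-Br}),\qquad A=B^{-1}e^{4B^2/\lambda}.
\]
Distinguishing $r\le4B/\lambda$ from $r\ge4B/\lambda$, we find
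\[
4\phi''+(2B-\lambda r)\phi'\le2B-\lambda r-2AB^2e^{-Br}\le-\lambda r/2.
\]
Since $r\le\phi(r)\le(1+AB)r$, it follows that $\Lip(Q_{s,t}f)\le Ce^{-\gamma_1(t-s)}\Lip f$ for some $\gamma_1>0$.

\textbf{Step 2: a reverse Poincar\'e inequality.} Let $t\ge s+1$, $X_s=x$ and $|v|=1$. Bismut's formula reads
\[
v\cdot\nabla Q_{s,t}f(x)=\E[f(X_t)\zeta],\qquad\zeta=\frac1{\sqrt2}\int_s^{s+1}\nabla_vX_r\cdot\dd W_r,
\]
and $|\nabla_vX_r|\le e^B$ on $[s,s+1]$. In particular, $\Lip(Q_{t-1,t}f)\le C\|f\|_\infty$.

The centred variable $\xi=\E[\zeta|X_t]$ is bounded in $L^4$. By Step~1,
\[
\|\xi\|_{L^1}=\sup_{|f|\le1}|v\cdot\nabla Q_{s,t}f(x)|\le Ce^{-\gamma_1(t-s)}.
\]
Interpolating between $L^1$ and $L^4$, and using the Cauchy--Schwarz inequality, we get with $\gamma=\gamma_1/3$
\begin{equation}\label{rev}
|\nabla Q_{s,t}f(x)|^2\le Ce^{-2\gamma(t-s)}\big(Q_{s,t}f^2-(Q_{s,t}f)^2\big)(x).
\end{equation}

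\textbf{Step 3: conclusion.} Let $f$ be bounded and Lipschitz. For $r\in[s,t]$, set
\[
\mathsf v(r)=\E f(X_t)^2-\E(Q_{r,t}f(X_r))^2=2\int_r^t\E|\nabla Q_{r',t}f(X_{r'})|^2\dd r'.
\]
By \eqref{rev}, $-\mathsf v'(r)\le Ce^{-2\gamma(t-r)}\mathsf v(r)$ for $r\le t-1$. Hence $\mathsf v(s)\le C\mathsf v(t-1)$. The bound on $\nabla X$ over $[t-1,t]$ gives $\mathsf v(t-1)\le2e^{2B}\E|\nabla f(X_t)|^2$. Inserting this in \eqref{rev} yields
\[
|\nabla Q_{s,t}f|^2\le Ce^{-2\gamma(t-s)}Q_{s,t}|\nabla f|^2.
\]
By Kuwada's duality \cite[Theorem~2.2]{Kuw}, a bound $|\nabla Qf|^2\le\Lambda^2Q|\nabla f|^2$ for all bounded Lipschitz $f$ is equivalent to $\W_2(\mu Q,\nu Q)\le\Lambda\W_2(\mu,\nu)$. This proves the lemma for $t-s\ge1$. For $t-s\le1$, use synchronous coupling. \qed

\end{document}
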